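# Error Exponents of i.i.d. State Conversion in the Resource Theory of Asymmetry for Finite Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the error of a covariant i.i.d. conversion can decay, as a function of the conversion rate, when the symmetry group is finite. For distilling a pure state from an arbitrary state with the same symmetry subgroup, the optimal exponent is a single-letter Legendre transform of the $\alpha$-$z$ Rényi quantities with $z\ge1$. It can exceed the Chernoff exponent of estimate-and-prepare protocols by an arbitrarily large factor. For converting a pure state into an arbitrary state, the exponent is a step function determined by fidelities. Both formulas hold at all but finitely many rates, on Hilbert spaces of finite or countably infinite dimension. The known exact and approximate rates for pure inputs follow from these results.

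***Introduction***—The resource theory of asymmetry describes what can be done with symmetry-breaking states when every operation must respect a symmetry [1, 2]. A basic question is how many copies of a target state can be obtained from many copies of an input. For compact Lie groups, the rate at vanishing error is now known for pure and mixed states [3].

For finite groups, Shitara, Mitsuhashi, and Tajima [4] found two very different answers for pure inputs. The zero-error rate into a pure target is a minimum of ratios of logarithmic overlaps, whereas the rate at vanishing error is zero or infinite. Mitsuhashi and Tajima [5] extended the latter statement to mixed inputs. Their protocol estimates the group element and then prepares the target. Its error decays with the Chernoff exponent [6–8], which is optimal when the target's orbit is orthogonal.

Since every rate is achievable as soon as one is, the informative quantity is the error at a given rate. To our knowledge, its optimal exponent has not been determined for nonorthogonal targets. The closest results concern pairs of states. They include general bounds on error exponents, large-deviation results for commuting targets, and the strong converse exponent [9]. The $\alpha$-$z$ Rényi divergences [10] are also known to govern large-sample conversion between pairs of flat states [11].

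In this work, we find the optimal exponent for distillation (pure target) and dilution (pure input). We also remove the restriction to finite dimension, which Ref. [4] left open.

***Formulations***—Let $G$ be a finite group with projective unitary representations $U$ and $V$ on separable input and output spaces. For an input $\rho$ and a target $\sigma$, we write $\rho_g:=U(g)\rho U(g)^\dagger$ and $\sigma_g:=V(g)\sigma V(g)^\dagger$. The symmetry subgroup is $\mathrm{Sym}(\rho):=\{g:\rho_g=\rho\}$. A channel is covariant if it intertwines the two conjugation actions. Copies carry the tensor-power representations.

We use the trace distance $T(\rho,\tau):=\|\rho-\tau\|_1/2$ and the fidelity $F(\rho,\tau):=\|\rho^{1/2}\tau^{1/2}\|_1$. Here $\|\cdot\|_p$ is the Schatten norm, and $\|\cdot\|$ is the operator norm. Powers are taken on supports, so $\rho^0$ is the support projection.

***State conversion***—For a rate $r>0$, the optimal error and its exponent are

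$$
\epsilon_N(r):=\inf_{\mathcal E\ \text{covariant}}T\big(\mathcal E(\rho^{\otimes N}),\sigma^{\otimes\lfloor rN\rfloor}\big),\qquad E(r):=\lim_{N\to\infty}-\frac1N\ln\epsilon_N(r),
$$

where $\ln0=-\infty$. The exact rate $R_{\rm ex}$ is the supremum of the rates at which an error-free covariant channel exists for all large $N$. Throughout, $K:=\mathrm{Sym}(\rho)\cap\mathrm{Sym}(\sigma)$ and $k:=|G|/|K|$.

***Key concepts***—We need three quantities. The first is

$$
L_\sigma(g):=-\ln F(\sigma,\sigma_g).
$$

It vanishes exactly on $\mathrm{Sym}(\sigma)$, and for pure states it is the measure of Ref. [4].

The second is built from the multiplicative $\alpha$-$z$ Rényi quantities [10],

$$
Q_{\alpha,z}(\rho\|\tau):=\big\|\rho^{\frac{\alpha}{2z}}\tau^{\frac{1-\alpha}{2z}}\big\|_{2z}^{2z}.
$$

For $R\in[0,\infty]$, we define

$$
\xi(R;\rho,\tau):=\sup_{0\le\alpha\le1,\ z\ge1}\big[-\ln Q_{\alpha,z}(\rho\|\tau)-2(z-1)R\big]. \tag{1}
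$$

When $R=\infty$, only $z=1$ is allowed and the last term is zero. The function $\xi$ is nonincreasing in $R$ and has the following properties.

1. $\xi(\infty;\rho,\tau)$ is the Chernoff divergence. For commuting states, $\xi$ takes this value for every $R$.
2. Let $R_0(\rho,\tau):=-\ln\|\rho^0\tau^0\|$. Hölder's inequality gives $Q_{1,z}\le e^{-2zR_0}$, so $\xi=\infty$ for $R<R_0$. For $R>R_0$, $\xi$ is finite, by Eq. (S.5) of the Supplemental Material (SM).
3. For invertible matrices, $\xi$ tends to $\max_{0\le\alpha\le1}[-\ln\operatorname{tr}e^{\alpha\ln\rho+(1-\alpha)\ln\tau}]$ as $R\downarrow0$. This follows from the Araki–Lieb–Thirring inequality [12] and the Lie–Trotter formula.

The third is a one-shot cost. For $t\in[0,1]$, let

$$
h_t(\rho,\tau):=\inf\big\{\|\rho^{1/2}A\|_2^2+\|B\tau^{1/2}\|_2^2\ :\ \|I-A-B\|\le t\big\}, \tag{2}
$$

where $A$ and $B$ are bounded operators. It is symmetric in the two states and nonincreasing in $t$. It measures how much of the two states must be given up to reduce the overlap of their supports to $t$.

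***Main Result 1: Distillation exponent***—We first allow an arbitrary input.

**Theorem 1.** Let $\rho$ be any state and let $\phi$ be a pure state with $\mathrm{Sym}(\phi)\ne G$. Let $r>0$ be such that no $g\notin\mathrm{Sym}(\phi)$ satisfies $rL_\phi(g)=R_0(\rho,\rho_g)<\infty$. Unless $\mathrm{Sym}(\rho)$ is a proper subgroup of $\mathrm{Sym}(\phi)$, the exponent exists and equals

$$
E(r)=\min_{g\notin\mathrm{Sym}(\phi)}\xi\big(rL_\phi(g);\rho,\rho_g\big). \tag{3}
$$

In the excluded case, the right-hand side bounds the limit superior of $-N^{-1}\ln\epsilon_N(r)$ from above. The same minimum taken over $g\notin\mathrm{Sym}(\rho)$ bounds the limit inferior from below.

Moreover, for any target $\sigma$ with $K\neq G$, any $N$ and $r$, and any $\alpha_g\in[0,1]$ and $z_g\ge1$,

$$
\epsilon_N(r)\le136\,k^5\max_{g\notin K}\big(2k^3e^{NrL_\sigma(g)}\big)^{2(z_g-1)}\,Q_{\alpha_g,z_g}(\rho\|\rho_g)^N. \tag{4}
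$$

Here $z_g=1$ if $L_\sigma(g)=\infty$, and the corresponding power is read as $1$.

At most $|G|$ rates are excluded. Some exclusion is necessary, because for $\rho=\phi$ and $r=1$ the error is zero while Eq. (3) can be finite. If $\mathrm{Sym}(\rho)\not\subset\mathrm{Sym}(\phi)$, the formula gives zero. The main case is therefore that of equal symmetry subgroups.

In that case, the choice $z=1$ gives the Chernoff exponent of Ref. [5]. Larger $z$ describes protocols that leave the group element partly undetermined, as the overlaps of the targets permit. The opposite limit $z\to\infty$ identifies the zero-error region. Indeed, the proof also gives

$$
R_{\rm ex}(\rho\to\phi)=\min_{g\notin\mathrm{Sym}(\phi)}\frac{-\ln\|\rho^0\rho_g^0\|}{L_\phi(g)},\qquad \infty/\infty:=\infty. \tag{5}
$$

As an example, let $\mathbb Z_q$, with $q\ge2$, act on one bosonic mode by phase rotations. Let $\rho$ be the thermal state proportional to $e^{-\beta\hat n}$, displaced by $a\ne0$. Let $\phi$ be the coherent state of amplitude $b\ne0$. For every $r>0$, Theorem 1 gives (Sec. S4)

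$$
E(r)=4\sin^2\frac{\pi}{q}\ \sup_{z\ge1}\Big[|a|^2z\tanh\frac{\beta}{4z}-(z-1)r|b|^2\Big]. \tag{6}
$$

The bracket is concave in $z$. Hence the Chernoff exponent is optimal exactly when

$$
r\ge r_c:=\frac{|a|^2}{|b|^2}\Big(\tanh\frac\beta4-\frac{\beta/4}{\cosh^2(\beta/4)}\Big).
$$

Below $r_c$ it is strictly exceeded. As $r\downarrow0$, the improvement factor tends to $(\beta/4)/\tanh(\beta/4)$, which is unbounded in $\beta$. As $\beta\to\infty$, $r_c$ tends to the exact rate $|a|^2/|b|^2$ between coherent states.

The proof has three parts. We first bound the optimal one-shot error on both sides by the pairwise costs (2), with constants that depend only on $k$. Complex interpolation then gives $h_t\le t^{-2(z-1)}Q_{\alpha,z}$. Finally, a large-deviation analysis of the angles between eigenspaces shows that this bound is exponentially tight.

***Main Result 2: Dilution exponent***—For a pure input, no assumption on the target or on the symmetry subgroups is needed.

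**Theorem 2.** Let $\psi$ be a pure state and let $\sigma$ be any state. Let $r>0$ be such that no $g$ satisfies $0<L_\psi(g)=rL_\sigma(g)<\infty$. Then

$$
E(r)=2\min\{L_\psi(g)\ :\ g\in G,\ L_\psi(g)<rL_\sigma(g)\}. \tag{7}
$$

If the set is empty, $E(r)=\infty$ and the conversion is exact for all large $N$.

The first step of this function lies at

$$
R_{\rm ex}(\psi\to\sigma)=\min_{g}\frac{L_\psi(g)}{L_\sigma(g)},
$$

with $c/0:=\infty$ and $\infty/\infty:=\infty$. For pure $\sigma$, this is Theorem 1 of Ref. [4]. The exponent is positive exactly when $\mathrm{Sym}(\psi)\subset\mathrm{Sym}(\sigma)$, in agreement with Theorem 2 of Ref. [4]. The finite-size bound given there corresponds to the exponent $\min_{g\notin\mathrm{Sym}(\psi)}L_\psi(g)$. Equation (7) is always at least twice as large.

The proof writes the Gram matrix of the input orbit as an average of matrices with only one overlapping pair. Each pair is then either converted exactly or measured.

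***Application***—The group is used only to label the states, so the results also apply to the comparison of quantum statistical models [13]. Let $\{\rho_x\}$ be a finite model, and let $\{\phi_x\}$ be pairwise distinct pure states. Consider the smallest worst-case trace-distance error with which one channel maps every $\rho_x^{\otimes N}$ to $\phi_x^{\otimes\lfloor rN\rfloor}$. By the proof of Theorem 1, at all but finitely many rates this deficiency has exponent

$$
\min_{x\ne y}\ \xi\big(-r\ln|\langle\phi_x|\phi_y\rangle|;\rho_x,\rho_y\big).
$$

Orthogonal targets give the multiple Chernoff bound [7, 8]. Nonorthogonal targets give the $\alpha$-$z$ quantities with $z>1$ a meaning as error exponents for general pairs of states.

***Conclusion and future direction***—We have obtained the tradeoff between rate and error exponent for distillation and dilution under a finite symmetry group. It connects the exact and approximate regimes of Ref. [4], and it shows when estimating the group element is suboptimal.

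Two cases are not settled here. The first is a mixed input whose symmetry subgroup is strictly smaller than that of the pure target, for which Theorem 1 gives only bounds. This case involves composite hypothesis testing, where pairwise formulas can fail [14]. The second is conversion between two mixed states, for which Eq. (4) gives an achievable exponent that need not be optimal.

---

# Supplemental Material

We give complete proofs of Theorems 1 and 2 and derive Eq. (6). For families $(\rho_x)_{x=1}^k$ and $(\sigma_x)_{x=1}^k$ with $k\ge2$, define

$$
\delta:=\inf_{\mathcal E}\max_xT(\mathcal E(\rho_x),\sigma_x),\qquad f_{xy}:=F(\sigma_x,\sigma_y),\qquad m:=\frac{k(k-1)}2,
$$

where the infimum runs over all channels.

Averaging a channel over $G$ makes it covariant and does not increase its worst-case error on an orbit. Thus $\epsilon_N(r)$ equals $\delta$ for the families $\rho_g^{\otimes N}$ and $\sigma_g^{\otimes\lfloor rN\rfloor}$, labeled by the $k$ cosets $gK$. Error-free channels also remain error-free under this averaging. The pair with labels $g_1K\neq g_2K$ is unitarily equivalent to the pair with labels $K$ and $gK$, where $g=g_1^{-1}g_2\notin K$.

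## S1. One-shot conversion

We repeatedly use the fact that two families of vectors with the same inner products are related by an isometry between their closed spans. This fact underlies the exact conversion criteria of Refs. [2, 15]. Dimension-free pairwise bounds for orthogonal targets were obtained in Ref. [8], with better constants than ours. The point of this section is to allow overlapping targets.

**Lemma S1.** Let the inputs be pure states $\psi_x$, and put $s_{xy}:=|\langle\psi_x|\psi_y\rangle|$. Call a pair $x\ne y$ *bad* if $ms_{xy}>f_{xy}$. Let $s$ be the largest $s_{xy}$ among bad pairs, with $s=0$ if there is none. Then some channel has worst-case error at most $m^2s^2$.

*Proof.* We may assume $ms<1$, so that $ms_{xy}\le1$ for every pair. For each of the $m$ pairs $p=\{x,y\}$, choose unit vectors $u^p_1,\dots,u^p_k$ that are mutually orthogonal, except that

$$
\langle u^p_x|u^p_y\rangle=m\langle\psi_x|\psi_y\rangle.
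$$

The vectors $m^{-1/2}\sum_p|p\rangle|u^p_w\rangle$ have the same Gram matrix as the $\psi_w$, so a channel produces them exactly. Measure $p$. Then project onto the lines spanned by the $u^p_w$ with $w\notin p$, and onto their common orthogonal complement. If a label $w\notin p$ is found, prepare $\sigma_w$. Otherwise the state is $u_x^p$ or $u_y^p$, undisturbed.

Suppose $p$ is not bad. By Uhlmann's theorem, $\sigma_x$ and $\sigma_y$ have purifications with inner product $f_{xy}$. Tensoring them with suitable qubit states changes the inner product to $m\langle\psi_x|\psi_y\rangle$. An isometry followed by a partial trace then gives the targets exactly.

Suppose $p$ is bad. Perform the Helstrom measurement and prepare the corresponding target. Under each hypothesis, the error probability is $(1-\sqrt{1-m^2s_{xy}^2})/2\le m^2s^2$. ∎

The next lemma is the main construction.

**Lemma S2.** Let $\rho_x$ be states on $\mathcal H$, and let $\phi_x$ be unit vectors in $\mathcal H'$. Suppose that for each $x<y$ there are bounded operators with

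$$
I=A_{xy}+B_{xy}+C_{xy},\qquad \|C_{xy}\|\le\frac{|\langle\phi_x|\phi_y\rangle|}{2k},\qquad \|\rho_x^{1/2}A_{xy}\|_2^2+\|B_{xy}\rho_y^{1/2}\|_2^2\le h.
$$

Then some channel satisfies $1-\langle\phi_x|\mathcal E(\rho_x)|\phi_x\rangle\le8kh$ for every $x$.

*Proof.* For $x<y$, put $B_{yx}:=A_{xy}^\dagger$ and $C_{yx}:=C_{xy}^\dagger$. Also put $B_{xx}:=0$ and $C_{xx}:=I$. Then, for all $x$ and $y$,

$$
I=C_{xy}+B_{xy}+B_{yx}^\dagger,\qquad \|B_{xy}\rho_y^{1/2}\|_2^2\le h. \tag{S.1}
$$

Define $D_{xy}:=C_{xy}/\langle\phi_x|\phi_y\rangle$, with $D_{xy}:=0$ when the overlap vanishes. The block operators $C$ and $D$ on $\mathcal H^{\oplus k}$ are Hermitian. Their diagonal blocks are $I$, and their off-diagonal blocks have norm at most $1/(2k)$. Hence $C\ge I/2$ and $D\ge I/2$.

Let $w_x$ be the $x$th block column of $D^{1/2}$, and define

$$
J_x:=|\phi_x\rangle\otimes w_x:\ \mathcal H\to\mathcal K:=\mathcal H'\otimes\mathcal H^{\oplus k}.
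$$

Then $J_x^\dagger J_y=C_{xy}$. Let $J$ be the block row $(J_1,\dots,J_k)$, and let $B_{\bullet y}$ be the block column with entries $B_{xy}$. Set $X_y:=JC^{-1}B_{\bullet y}$. Since $J^\dagger J=C$,

$$
J_x^\dagger X_y=B_{xy},\qquad X_y^\dagger X_y=B_{\bullet y}^\dagger C^{-1}B_{\bullet y}\le2\sum_xB_{xy}^\dagger B_{xy}.
$$

In particular, $\|X_y\rho_y^{1/2}\|_2^2\le2kh$. By Eq. (S.1),

$$
(J_x+X_x)^\dagger(J_y+X_y)=I+X_x^\dagger X_y.
$$

Therefore the assignment

$$
u\oplus X_xu\ \longmapsto\ (J_x+X_x)u\qquad(u\in\mathcal H,\ 1\le x\le k)
$$

preserves all inner products. After enlarging the environment $\mathcal H^{\oplus k}$, it extends to an isometry on $\mathcal H\oplus\mathcal K$. Let $W_0$ and $W_1$ be the restrictions of this isometry to $\mathcal H$ and $\mathcal K$. Then

$$
W_0-J_x=X_x-W_1X_x.
$$

Let $\mathcal E$ be the channel with Stinespring isometry $W_0$, and let $\Pi_x:=|\phi_x\rangle\langle\phi_x|\otimes I$. Since $(I-\Pi_x)J_x=0$,

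$$
1-\langle\phi_x|\mathcal E(\rho_x)|\phi_x\rangle=\|(I-\Pi_x)(W_0-J_x)\rho_x^{1/2}\|_2^2\le4\|X_x\rho_x^{1/2}\|_2^2\le8kh.\qquad∎
$$

Passing directly from infidelity to trace distance would lose a square root. We avoid this loss by combining the two lemmas.

**Theorem S1.** The following hold on arbitrary separable Hilbert spaces.

(a) For all inputs and targets,

$$
\delta\le136k^5\max_{x<y}h_{f_{xy}/(2k^3)}(\rho_x,\rho_y).
$$

An error-free channel exists if $\|\rho_x^0\rho_y^0\|\le f_{xy}/(2k^3)$ for all $x<y$.

(b) For pure targets, $\delta\ge\frac12\max_{x<y}h_{f_{xy}}(\rho_x,\rho_y)$.

(c) For pure inputs, $\delta\ge\pi^{-2}\max_{x<y}(s_{xy}-f_{xy})_+^2$.

*Proof.* (a) Suppose that every pair has a decomposition as in Eq. (2), with $t=f_{xy}/(2k^3)$ and cost at most $h$. Choose auxiliary unit vectors with $\langle\phi_x|\phi_y\rangle=f_{xy}/(2m)$ for $x\ne y$. They exist because this Gram matrix is diagonally dominant.

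Since $4km\le2k^3$, Lemma S2 applies to these vectors. It gives a channel whose outputs $\omega_x$ satisfy

$$
\langle\phi_x|\omega_x|\phi_x\rangle\ge1-\eta,\qquad \eta:=8kh.
$$

Let $\psi_x$ be a top eigenvector of $\omega_x$. Then $T(\omega_x,\psi_x)\le\eta$, and hence $|\langle\phi_x|\psi_x\rangle|^2\ge1-2\eta$. With a suitable phase, $\|\psi_x-\phi_x\|\le2\sqrt\eta$. Consequently,

$$
|\langle\psi_x|\psi_y\rangle|\le\frac{f_{xy}}{2m}+4\sqrt\eta.
$$

A bad pair has $f_{xy}/m<|\langle\psi_x|\psi_y\rangle|$, so its overlap is at most $8\sqrt\eta$. Compose our channel with the channel that Lemma S1 provides for the $\psi_x$. The total error is at most

$$
\eta+64m^2\eta\le17k^4\eta=136k^5h.
$$

Taking the infimum over $h$ proves the bound. Under the support condition, $A=I-\rho_x^0$ and $B=\rho_x^0(I-\rho_y^0)$ attain $h=0$.

(b) Let $W$ be the Stinespring isometry of a channel with worst-case error $\epsilon$. Let $\Pi_x$ be the projection onto the $x$th target, tensored with the identity on the environment. Put

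$$
A:=W^\dagger(I-\Pi_x)W,\qquad B:=W^\dagger\Pi_x(I-\Pi_y)W.
$$

Then $I-A-B=W^\dagger\Pi_x\Pi_yW$ has norm at most $f_{xy}$. Also,

$$
\|\rho_x^{1/2}A\|_2^2\le\operatorname{tr}[(I-\Pi_x)W\rho_xW^\dagger]\le\epsilon,
$$

and similarly $\|B\rho_y^{1/2}\|_2^2\le\epsilon$.

(c) The angle $\arccos F$ is a metric that does not increase under channels. Since $F\ge1-T$ and $1-\cos\theta\ge4\theta^2/\pi^2$ on $[0,\pi/2]$, an error $\epsilon$ corresponds to an angle of at most $\pi\sqrt\epsilon/2$. Thus

$$
\arccos f_{xy}\le\arccos s_{xy}+\pi\sqrt\epsilon.
$$

The cosine is decreasing and 1-Lipschitz on $[0,\pi/2]$, so $s_{xy}-f_{xy}\le\pi\sqrt\epsilon$. ∎

## S2. Distillation exponent

Fix states $\rho$ and $\tau$, and order their positive eigenvalues decreasingly. Let $P_n$ and $P_n'$ project onto the first $n$ corresponding eigenvectors, or onto the whole support if the rank is smaller. Put $\rho_{[n]}:=P_n\rho$ and $\tau_{[n]}:=P_n'\tau$.

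For $\alpha\in[0,1]$ and $z\geq1$, let $Y:=\rho^{\alpha/2z}\tau^{(1-\alpha)/2z}$. Hölder's inequality gives $\|Y\|_{2z}\le1$. Hence

$$
Q_{\alpha,z}(\rho_{[n]}\|\tau_{[n]})=\|P_nYP_n'\|_{2z}^{2z}\ \uparrow\ Q_{\alpha,z}(\rho\|\tau)\le1. \tag{S.2}
$$

Likewise, $\|P_nP_n'\|\uparrow\|\rho^0\tau^0\|$.

The next lemma adapts the standard embedding of complex into real interpolation spaces [16].

**Lemma S3.** For $\alpha\in[0,1]$, $z\ge1$, and $t\in(0,1]$,

$$
h_t(\rho,\tau)\le t^{-2(z-1)}Q_{\alpha,z}(\rho\|\tau).
$$

Also, $h_0(\rho,\tau)\le Q_{\alpha,1}(\rho\|\tau)$.

*Proof.* We first find an operator $C=P_nCP_n'$ such that

$$
\|C\|\le t,\qquad \big\|\rho_{[n]}^{\alpha/2}(P_nP_n'-C)\tau_{[n]}^{(1-\alpha)/2}\big\|_2^2\le t^{-2(z-1)}Q_{\alpha,z}(\rho\|\tau). \tag{S.3}
$$

For $z=1$, take $C=0$. This also covers $t=0$.

For $z>1$, take a singular value decomposition $P_nYP_n'=\sum_jy_j|a_j\rangle\langle b_j|$ with $y_j>0$. Define

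$$
\Phi(w):=t^{1-zw}\,\rho_{[n]}^{-\alpha w/2}\Big(\sum_jy_j^{zw}|a_j\rangle\langle b_j|\Big)\tau_{[n]}^{-(1-\alpha)w/2}.
$$

This matrix function is entire and bounded on the strip $0\le\operatorname{Re}w\le1$, and $\Phi(1/z)=P_nP_n'$. For real $v$,

$$
\|\Phi(iv)\|\le t,\qquad \big\|\rho_{[n]}^{\alpha/2}\Phi(1+iv)\tau_{[n]}^{(1-\alpha)/2}\big\|_2^2=t^{-2(z-1)}\sum_jy_j^{2z}.
$$

The Poisson formula for the strip gives

$$
\Phi(1/z)=\int\Phi(iv)\,d\nu_0(v)+\int\Phi(1+iv)\,d\nu_1(v),
$$

where $\nu_0$ and $\nu_1$ are positive measures whose masses add up to one. Taking $C$ to be the first integral proves Eq. (S.3).

Now expand $P_nP_n'-C=\sum_{ij}c_{ij}|e_i\rangle\langle e_j'|$ in the eigenbases of $\rho_{[n]}$ and $\tau_{[n]}$, with eigenvalues $\lambda_i$ and $\mu_j$. Let $A'$ collect the terms with $\lambda_i\le\mu_j$, and let $B'$ collect the rest. Set

$$
A:=A'+I-P_n,\qquad B:=B'+P_n(I-P_n').
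$$

Then $I-A-B=C$. The cost in Eq. (2) is at most

$$
\sum_{ij}\min(\lambda_i,\mu_j)|c_{ij}|^2+\operatorname{tr}(\rho-\rho_{[n]})+\operatorname{tr}(\tau-\tau_{[n]}).
$$

Use $\min(\lambda,\mu)\le\lambda^\alpha\mu^{1-\alpha}$ and Eq. (S.3), and let $n\to\infty$. ∎

The converse resembles the Nussbaum–Szkoła argument [6], but it keeps track of the individual angles between eigenspaces. It uses the usual exponential change of measure [17].

**Lemma S4.** Let $R_0(\rho,\tau)<R\le\infty$, and suppose $\liminf_N(-N^{-1}\ln t_N)\ge R$. Then

$$
\limsup_{N\to\infty}-\frac1N\ln h_{t_N}(\rho^{\otimes N},\tau^{\otimes N})\le\xi(R;\rho,\tau).
$$

*Proof.* Put $\ell_n:=-\ln\|P_nP_n'\|$, which decreases to $R_0(\rho,\tau)$. Fix $n$ and a finite $R'$ with $\ell_n<R'<R$.

*Step 1: reduction to angles.* Let $\Pi_\lambda$ and $\Pi'_\mu$ be the spectral projections of $\rho_{[n]}^{\otimes N}$ and $\tau_{[n]}^{\otimes N}$ for their positive eigenvalues. There are at most $(N+1)^{2n}$ pairs $(\lambda,\mu)$. Let $\Omega_N$ list the triples $(\lambda,\mu,s)$, where $s$ runs over the nonzero singular values of $\Pi_\lambda\Pi_\mu'$ with multiplicity.

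Suppose $I=A+B+C$ with $\|C\|\le t_N$. Since $\rho^{\otimes N}\ge\rho_{[n]}^{\otimes N}$ and $\tau^{\otimes N}\ge\tau_{[n]}^{\otimes N}$, the cost is at least

$$
\sum_{\lambda,\mu}\big(\lambda\|\Pi_\lambda A\Pi'_\mu\|_2^2+\mu\|\Pi_\lambda B\Pi'_\mu\|_2^2\big)\ge\frac12\sum_{\lambda,\mu}\min(\lambda,\mu)\,\|\Pi_\lambda(I-C)\Pi'_\mu\|_2^2.
$$

In the singular bases of $\Pi_\lambda\Pi'_\mu$, the diagonal entry of $I-C$ belonging to $s$ has modulus at least $s-t_N$. Hence

$$
h_{t_N}(\rho^{\otimes N},\tau^{\otimes N})\ge\frac12\sum_{\Omega_N}\min(\lambda,\mu)\,(s-t_N)_+^2. \tag{S.4}
$$

*Step 2: the generating function.* For $\alpha\in\mathbb R$ and $z>1/2$, put $Y_n:=\rho_{[n]}^{\alpha/2z}\tau_{[n]}^{(1-\alpha)/2z}$ and $\Lambda_n(\alpha,z):=\ln\|Y_n\|_{2z}^{2z}$. Then

$$
Z_N(\alpha,z):=\sum_{\Omega_N}\lambda^\alpha\mu^{1-\alpha}s^{2z}=\sum_{\lambda,\mu}\|\Pi_\lambda Y_n^{\otimes N}\Pi'_\mu\|_{2z}^{2z}.
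$$

The norm of $Y_n^{\otimes N}$ lies between the largest norm of a block and the sum of these norms. There are polynomially many blocks, so

$$
N^{-1}\ln Z_N(\alpha,z)\to\Lambda_n(\alpha,z).
$$

The matrix $Y_n$ is smooth in $(\alpha,z)$ and has constant rank, equal to that of $P_nP_n'\neq0$. Applying the holomorphic functional calculus to the positive eigenvalues of $Y_n^\dagger Y_n$ shows that $\Lambda_n$ is smooth.

Let $\kappa_n$ be the smallest positive eigenvalue of $\rho_{[n]}$ or $\tau_{[n]}$. For $\alpha\in[0,1]$, we have $\|P_nP_n'\|\le\kappa_n^{-1/2z}\|Y_n\|_{2z}$, that is,

$$
-\Lambda_n(\alpha,z)\le2z\ell_n-\ln\kappa_n. \tag{S.5}
$$

Since $R'>\ell_n$, the function $\Lambda_n(\alpha,z)+2(z-1)R'$ attains its minimum over $[0,1]\times[1,\infty)$ at some point $(\alpha_*,z_*)$. At this point, put $u_*:=\partial_\alpha\Lambda_n$ and $v_*:=\frac12\partial_z\Lambda_n$. The first-order conditions, including those at the boundary, are

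$$
\alpha_*u_*=\min(0,u_*),\qquad v_*\ge-R',\qquad(z_*-1)(v_*+R')=0. \tag{S.6}
$$

*Step 3: change of measure.* Give each triple the probability $\lambda^{\alpha_*}\mu^{1-\alpha_*}s^{2z_*}/Z_N(\alpha_*,z_*)$. Define $u:=N^{-1}\ln(\lambda/\mu)$ and $v:=N^{-1}\ln s$. For $(a,b)$ near the origin,

$$
N^{-1}\ln\mathbb E\,e^{N(au+2bv)}\to\Lambda_n(\alpha_*+a,z_*+b)-\Lambda_n(\alpha_*,z_*).
$$

The limit is differentiable, so Markov's inequality shows that $(u,v)\to(u_*,v_*)$ in probability. Thus there are events of probability at least $1/2$ on which $u=u_*+o(1)$ and $v=v_*+o(1)$ uniformly.

On these events $s\ge2t_N$ for large $N$, because $v_*\ge-R'>-R$. By Eq. (S.6),

$$
\frac{\min(\lambda,\mu)\,s^2}{\lambda^{\alpha_*}\mu^{1-\alpha_*}s^{2z_*}}=e^{N[\min(0,u)-\alpha_*u-2(z_*-1)v]}=e^{2N(z_*-1)R'+o(N)}.
$$

Restricting the sum in Eq. (S.4) to these events gives

$$
h_{t_N}(\rho^{\otimes N},\tau^{\otimes N})\ge e^{N[\Lambda_n(\alpha_*,z_*)+2(z_*-1)R']+o(N)}=e^{-N\xi(R';\rho_{[n]},\tau_{[n]})+o(N)}. \tag{S.7}
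$$

*Step 4: removing the truncation.* Choose finite numbers $R_n<R$ increasing to $R$, and choose $n_0$ with $R_{n_0}>\ell_{n_0}$. For $n\ge n_0$, let $(\alpha_n,z_n)$ attain $\xi_n:=\xi(R_n;\rho_{[n]},\tau_{[n]})$. By Eq. (S.2), for $n\ge j\ge n_0$,

$$
0\le\xi_n\le-\Lambda_j(\alpha_n,z_n)-2(z_n-1)R_n. \tag{S.8}
$$

Taking $j=n_0$ and using Eq. (S.5), we get

$$
2(z_n-1)(R_n-\ell_{n_0})\le2\ell_{n_0}-\ln\kappa_{n_0}.
$$

Thus $z_n$ is bounded, and $z_n\to1$ if $R=\infty$. Pass to a subsequence along which $(\alpha_n,z_n)\to(\alpha,z)$. In Eq. (S.8), let $n\to\infty$ and then $j\to\infty$, dropping the last term if $R=\infty$. By continuity of $\Lambda_j$ and Eq. (S.2),

$$
\liminf_n\xi_n\le-\ln Q_{\alpha,z}(\rho\|\tau)-2(z-1)R\le\xi(R;\rho,\tau).
$$

Equation (S.7) holds with $R'=R_n$ for every $n\ge n_0$, which proves the lemma. ∎

*Proof of Theorem 1.* The fidelity between the targets labeled by $K$ and $gK$ is

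$$
F(\sigma,\sigma_g)^{\lfloor rN\rfloor}\ge e^{-NrL_\sigma(g)}.
$$

Theorem S1(a), Lemma S3, and multiplicativity of $Q_{\alpha,z}$ therefore give Eq. (4). Set $\sigma=\phi$, let $N\to\infty$, and then optimize $(\alpha_g,z_g)$ separately for each $g$. This yields

$$
\liminf_N-\frac1N\ln\epsilon_N(r)\ge\min_{g\notin K}\xi\big(rL_\phi(g);\rho,\rho_g\big). \tag{S.9}
$$

For the converse, fix $g\notin\mathrm{Sym}(\phi)$ and put $R:=rL_\phi(g)$. We claim that

$$
\limsup_N-\frac1N\ln\epsilon_N(r)\le\xi(R;\rho,\rho_g). \tag{S.10}
$$

If $R<R_0(\rho,\rho_g)$ or $R_0(\rho,\rho_g)=\infty$, the right-hand side is infinite. Otherwise $R>R_0(\rho,\rho_g)$, by the assumption on $r$. Then Eq. (S.10) follows from Theorem S1(b) and Lemma S4 with $t_N=F(\phi,\phi_g)^{\lfloor rN\rfloor}$.

There are three cases.

- If $\mathrm{Sym}(\rho)=\mathrm{Sym}(\phi)$, then Eqs. (S.9) and (S.10) match and give Eq. (3).
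- If $\mathrm{Sym}(\rho)\not\subset\mathrm{Sym}(\phi)$, some $g\notin\mathrm{Sym}(\phi)$ has $\rho_g=\rho$. Since $\xi(R;\rho,\rho)=0$, both sides of Eq. (3) vanish.
- If $\mathrm{Sym}(\rho)\subsetneq\mathrm{Sym}(\phi)$, then $K=\mathrm{Sym}(\rho)$, and Eqs. (S.9) and (S.10) are the stated bounds. ∎

To obtain Eq. (5), assume the symmetry subgroups are equal. At rates below its right-hand side, the support condition in Theorem S1(a) holds for all large $N$. At every nonexcluded rate above it, Eq. (3) is finite, so exact conversion fails. Exact achievability passes to smaller rates by discarding copies, so the finitely many excluded rates do not affect the supremum.

## S3. Dilution exponent

*Proof of Theorem 2.* If $K=G$, the target is symmetric and can be prepared exactly. Otherwise, the pair associated with $g\notin K$ has input overlap and target fidelity

$$
s_g=e^{-NL_\psi(g)},\qquad f_g=F(\sigma,\sigma_g)^{\lfloor rN\rfloor}.
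$$

Let $S:=\{g:L_\psi(g)<rL_\sigma(g)\}$, which is disjoint from $K$.

Suppose $g\notin S\cup K$. By the assumption on $r$, either $L_\psi(g)=\infty$ or $L_\psi(g)>rL_\sigma(g)$. In both cases $ms_g\le f_g$ for large $N$. Thus every bad pair in Lemma S1 comes from $S$. If $S$ is empty, the conversion is exact. Otherwise,

$$
\epsilon_N(r)\le m^2\max_{g\in S}e^{-2NL_\psi(g)}.
$$

For $g\in S$, we have $f_g/s_g\to0$. Theorem S1(c) then gives, for large $N$,

$$
\epsilon_N(r)\ge\frac1{4\pi^2}\max_{g\in S}e^{-2NL_\psi(g)}.
$$

The two bounds prove Eq. (7), and they determine the error up to a factor independent of $N$. ∎

## S4. Displaced thermal states

Let $\hat c$ be the annihilation operator and $\mathsf D$ the displacement operator. Write $\theta_\gamma(y):=\mathsf D(\gamma)y^{\hat n}\mathsf D(\gamma)^\dagger$. For $0<y<1$, normal ordering gives

$$
\theta_\gamma(y)=e^{-(1-y)|\gamma|^2}\,e^{(1-y)\gamma\hat c^\dagger}\,y^{\hat n}\,e^{(1-y)\bar\gamma\hat c}.
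$$

Multiplying on both sides by $x^{\hat n/2}$ and using the same identity again, we find

$$
x^{\hat n/2}\theta_\gamma(y)x^{\hat n/2}=\exp\Big[-|\gamma|^2\frac{(1-x)(1-y)}{1-xy}\Big]\,\theta_{\gamma'}(xy),\qquad\gamma':=\frac{\sqrt x\,(1-y)}{1-xy}\,\gamma.
$$

For $j\in\mathbb Z_q$, the states $\rho$ and $\rho_j$ differ by a displacement with $|\gamma|^2=|a|^2d_j$, where $d_j:=4\sin^2(\pi j/q)$. Take $x=e^{-\beta\alpha/z}$ and $y=e^{-\beta(1-\alpha)/z}$. Since $\operatorname{tr}\theta_{\gamma'}(xy)^z=(1-e^{-\beta})^{-1}$ cancels the thermal normalization,

$$
-\ln Q_{\alpha,z}(\rho\|\rho_j)=z|a|^2d_j\,\frac{(1-x)(1-y)}{1-xy}.
$$

At $\alpha=0$ and $\alpha=1$ this also holds, because the states are faithful and both sides vanish. The product $xy$ does not depend on $\alpha$. The maximum is therefore attained at $x=y$, where the fraction equals $\tanh(\beta/4z)$.

Finally, $L_\phi(j)=|b|^2d_j/2$, both symmetry subgroups are trivial, and $R_0(\rho,\rho_j)=0$. Hence Theorem 1 applies at every $r>0$. Minimizing $d_j$ over $j\ne0$ gives Eq. (6).
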